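\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Diff}{\mathcal{D}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\quant}{\mathfrak{q}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Geodesics on the quantomorphism group]{A short proof of global existence for geodesics on the quantomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ebin and Preston proved that the $L^2$ geodesic equation on the group of $H^s$ diffeomorphisms preserving a contact form is a smooth ordinary differential equation whose solutions exist for all time. We give a short proof based on a single first-order operator with injective symbol. This operator extends the equation to the full diffeomorphism group, shows that the time-one map is a submanifold chart for the quantomorphisms, and supplies the estimate that rules out blowup. The argument uses no symplectic quotient, Green's function or Schauder theory, and the orbits of the Reeb field need not be closed. It also applies to the quasigeostrophic equation on $S^2$.
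\end{abstract}

\maketitle

\section{Introduction and Background}

Let $M$ be a closed manifold of dimension $2n+1\ge 3$ with a \emph{contact form} $\theta$, so that $\theta\wedge(d\theta)^n$ is a volume form. The diffeomorphisms with $\eta^*\theta=\theta$ are called \emph{quantomorphisms}, and those of Sobolev class $H^s$ form a group $\Diff^s_q$, to which a Riemannian metric on $M$ gives a right-invariant $L^2$ metric. Our aim is a short proof of the main result of Ebin and Preston \cite[Theorems 4.1 and 4.6]{EP1}: \emph{if the Reeb field is regular and Killing, then for every integer $s>n+3/2$ the geodesic equation on $\Diff^s_q$ is a $C^\infty$ ordinary differential equation, and its solutions exist for all time.} This is the content of Theorems \ref{local} and \ref{global} below, where regularity (that all Reeb orbits are closed with the same period) is no longer assumed.

The manifold structure of the group goes back to Omori~\cite{omori} and Ratiu-Schmid~\cite{RS}. The proof in \cite{EP1} places $\Diff^s_q$ at the end of a chain of submanifolds and shows that an orthogonal projection is smooth. It then passes to the symplectic quotient of $M$ and, as in Kato~\cite{kato} and Ebin~\cite{ebinsymp}, estimates in turn a Green's function, the modulus of continuity of the velocity, a H\"older norm of the flow, a Schauder norm and a Sobolev norm. Ebin and Preston~\cite{EP2} later shortened the local theory by using conservation of momentum to write a first-order equation, a device from \cite{ebinfirst}; its smoothness still rests on a submanifold theorem. Modin and Suri~\cite{MS} follow this route on $S^3$. For symplectomorphisms of $\R^{2n}$, Inci~\cite{inci} extends the geodesic equation to all diffeomorphisms and obtains global solutions by the method of Beale-Kato-Majda~\cite{BKM}.

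We also use the first-order equation, and the scheme of \cite{BKM}. Our contribution is to observe that the constraint and the momentum together form one overdetermined elliptic operator $A$ on $M$ itself, and to derive everything from it. Since $A^\star A$ is invertible on all vector fields, the equation is smooth on the whole diffeomorphism group, and we can solve it before knowing that $\Diff^s_q$ is a manifold. Its solutions then provide the chart. Finally, a logarithmic inequality for $A$, which we prove directly, replaces the kernel, flow and Schauder estimates. No result of \cite{EP1} or \cite{EP2} is used.

We now fix notation. The \emph{Reeb field} $E$ is determined by $\theta(E)=1$ and $\iota_Ed\theta=0$. We write $\zeta_\tau$ for its flow, and call an object \emph{invariant} if $\zeta_\tau$ preserves it. Throughout, as in \cite{EP1},
\begin{itemize}
\item $M$ has an invariant Riemannian metric, that is, $E$ is Killing;
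\item the volume form $\mu$ is a constant multiple of $\theta\wedge(d\theta)^n$;
\item $s$ is an integer with $s>n+3/2$, or equivalently $s>n+1$.
\end{itemize}
The $L^2$ product $\llangle\cdot,\cdot\rrangle$, formal adjoints $P^\star$ and divergences are taken with respect to $\mu$, which need not be the Riemannian volume. The $H^r$ norm is $\lVert\cdot\rVert_r$, and $H^r_E$ is the closed subspace of invariant $H^r$ functions.

Define a bundle map $\Gamma\colon T^*M\to\ker\theta$ by $\iota_{\Gamma\xi}d\theta=\xi-\xi(E)\theta$, and put
$$ Sf=fE-\Gamma df,\qquad \Delta_\theta=S^\star S,\qquad \{f,g\}=(Sf)(g). $$
Let $\quant^s$ be the space of $H^s$ vector fields $u$ with $\Lie_u\theta=0$. The following facts are classical.

\begin{proposition}\label{contact}
We have $\Lie_{Sf}\theta=(Ef)\theta$ and $\diver Sf=(n+1)Ef$. The operator $S$ is an isomorphism from $H^{s+1}_E$ onto $\quant^s$; in particular the fields in $\quant^s$ are invariant. Every $\eta\in\Diff^s_q$ preserves $\mu$, commutes with $\zeta_\tau$, and satisfies $\eta_*Sf=S(f\circ\eta^{-1})$.
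\end{proposition}

\begin{proof}
The first formula is Cartan's, and the second follows by differentiating $\theta\wedge(d\theta)^n$. If $u\in\quant^s$ and $f=\theta(u)$, then $df=-\iota_ud\theta$. Hence $f\in H^{s+1}$, $Ef=0$ and $u=Sf$. The last statement holds because $\mu$, $E$ and $\Gamma$ are built pointwise from $\theta$ and $d\theta$.
\end{proof}

\begin{exmp}
Let $\theta_0$ be the standard contact form on $S^3\subset\mathbb{C}^2$, and let $k,l>0$. The Reeb flow of $\theta=\theta_0/(k|w|^2+l|z|^2)$ is $(w,z)\mapsto(e^{ik\tau}w,e^{il\tau}z)$, which preserves the round metric. The form is regular only when $k=l$, and if $k/l$ is irrational only two orbits are closed. Our results hold for all $k$ and $l$.
\end{exmp}

\section{The Sobolev manifold structure}

In this section we construct a family of smooth vector fields on the group $\Diff^s$ of all $H^s$ diffeomorphisms, and use their flows to show that $\Diff^s_q$ is a submanifold. Besides the inverse function theorem and the basic theory of ODEs on Hilbert manifolds~\cite{lang}, the paper relies on the following standard facts.

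\begin{enumerate}
\item[(F1)] $H^s\subset C^{1,1/2}$, and multiplication $H^{s-1}\times H^r\to H^r$ is bounded for $0\le r\le s-1$. For $|\alpha|+|\beta|\le k$ we have, in coordinate charts, Moser's inequality \cite[Chapter 13, \S3]{taylor}
$$\lVert\partial^\alpha g\,\partial^\beta h\rVert_0\le C\big(\lVert g\rVert_{C^0}\lVert h\rVert_k+\lVert g\rVert_k\lVert h\rVert_{C^0}\big).$$
\item[(F2)] $\Diff^s$ is a Hilbert manifold and a topological group, with smooth right translations. For $0\le r\le s$, composition $H^r\times\Diff^s\to H^r$ is continuous. For a smooth tensor field $T$, the map $\eta\mapsto\eta^*T$ is smooth from $\Diff^s$ to $H^{s-1}$, with derivative $\eta^*\Lie_uT$ in the direction $u\circ\eta$. See \cite{EM,IKT}.
\item[(F3)] A formally self-adjoint elliptic operator of order two on $M$ with no smooth kernel is an isomorphism $H^{r+2}\to H^r$ for every integer $r$ \cite[Chapter III, \S5]{LM}.
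\end{enumerate}

Our basic operator acts on arbitrary vector fields, invariant or not. It is
$$ Au=(Lu,S^\star u),\qquad\text{where}\quad Lu=(\Lie_u\theta,\Lie_ud\theta). $$
Both components have order one, and the kernel of $L$ in $H^s$ is $\quant^s$. The idea of recording $d\theta$ along with $\theta$ comes from \cite{omori,RS}. We also set
$$ B=A^\star A=L^\star L+SS^\star. $$
All these operators commute with $\zeta_\tau$.

\begin{lemma}\label{elliptic}
The principal symbol of $A$ is injective, and $B\colon H^{r+2}\to H^r$ is an isomorphism for every integer $r$. The operator $K=B^{-1}S$ maps $H^{s-1}_E$ isomorphically onto $\quant^s$, with inverse $S^\star$.
\end{lemma}

\begin{proof}
Up to signs, the symbol of $A$ at $\xi\ne0$ is
$$ u\mapsto\big(\theta(u)\,\xi,\ \xi\wedge\iota_ud\theta,\ \langle u,\Gamma\xi\rangle\big). $$
If the first two entries vanish, then $u\in\ker\theta$ and $\iota_ud\theta=c\xi$ for some $c$, so $u=c\,\Gamma\xi$. If the third vanishes too, then $|u|^2=c\langle u,\Gamma\xi\rangle=0$. Thus $B$ is elliptic. If $u$ is smooth and $Bu=0$, then $Au=0$, so $u=Sf$ and $\lVert u\rVert_0^2=\llangle f,S^\star u\rrangle=0$. Now (F3) applies.

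Let $q\in H^{s-1}_E$ and $u=Kq$. The equation $Bu=Sq$ says that
$$ w:=S(q-S^\star u)=L^\star Lu. $$
Here $w\in H^{s-2}\subset H^1$, and $Lw=0$ because $q-S^\star u$ is invariant. Hence $\lVert w\rVert_0^2=\llangle Lu,Lw\rrangle=0$. It follows that $q-S^\star u=\theta(w)=0$ and $\lVert Lu\rVert_0^2=\llangle w,u\rrangle=0$. Conversely, if $u\in\quant^s$, then $q=S^\star u$ is invariant and $Bu=Sq$.
\end{proof}

Since $u=B^{-1}A^\star Au$, we also have
\begin{equation}\label{coercive}
\lVert u\rVert_{r+1}\le C\lVert Au\rVert_r\qquad(r\ge0).
\end{equation}

For an operator $P$ and $\eta\in\Diff^s$, write $P_\eta V=\big(P(V\circ\eta^{-1})\big)\circ\eta$, as in Ebin-Marsden~\cite{EM}. To have these operators act on fixed spaces, we embed $M$ in some $\R^k$, so that $\Diff^s$ and its tangent spaces lie in $H^s(M,\R^k)$. On normal fields we let $B$ act as $1+\nabla^\star\nabla$ and $S^\star$ as zero. Then $B$, $S$ and $S^\star$ are matrices of scalar differential operators, and $B$ is still invertible. We also fix finitely many smooth vector fields $Z_i$ spanning every tangent space, and write $Z^I=Z_{i_1}\cdots Z_{i_l}$ and $|I|=l$.

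\begin{lemma}\label{smooth}
If $P$ is a scalar differential operator of order $j$ with smooth coefficients and $1\le j\le r\le s$, then $P_\eta\colon H^r\to H^{r-j}$ depends smoothly on $\eta\in\Diff^s$ in operator norm. So does $K_\eta\colon H^{s-1}\to H^s$.
\end{lemma}

\begin{proof}
The operator $P$ is a sum of terms $cZ^I$ with $c$ smooth and $|I|\le j$. By the chain rule $c_\eta=\eta^*c$ and $(Z_i)_\eta=\eta^*Z_i$, so the first claim follows from (F1) and (F2). In particular $S_\eta\colon H^{s-1}\to H^{s-2}$ and $B_\eta\colon H^s\to H^{s-2}$ are smooth in $\eta$. Each $B_\eta$ is conjugate to $B$ and hence invertible. Since operator inversion is smooth, so is $K_\eta=(B_\eta)^{-1}S_\eta$.
\end{proof}

As $K_\eta q\in T_\eta\Diff^s$, we obtain a smooth ODE on $\Diff^s$, depending smoothly on a parameter $q\in H^{s-1}_E$:
\begin{equation}\label{ode}
\dot\eta=K_\eta q.
\end{equation}
Let $\eta_q(t)$ be its maximal solution with $\eta_q(0)=\id$. The right side is linear in $q$, and $K_{\eta\circ\xi}(q\circ\xi)=(K_\eta q)\circ\xi$ for all $\xi\in\Diff^s$. Hence
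\begin{gather}
\eta_{\lambda q}(t)=\eta_q(\lambda t),\label{scaling}\\
\eta_{q\circ\xi^{-1}}(t)\circ\xi\ \text{ is the solution of \eqref{ode} starting at }\xi\in\Diff^s_q.\label{translate}
\end{gather}
Since $\eta_0\equiv\id$, there is a $\delta>0$ such that $\eta_q$ exists on $[-1,1]$ whenever $\lVert q\rVert_{s-1}\le\delta$.

\begin{proposition}\label{stays}
Each $\eta_q(t)$ is a quantomorphism.
\end{proposition}

\begin{proof}
Because $q$ is invariant and $K$ commutes with $\zeta_\tau$, the curves $\eta_q\circ\zeta_\tau$ and $\zeta_\tau\circ\eta_q$ both solve \eqref{ode}. Both start at $\zeta_\tau$, so they coincide. Thus $q\circ\eta_q^{-1}$ is invariant, and the velocity $u=K(q\circ\eta_q^{-1})$ lies in $\quant^s$ by Lemma \ref{elliptic}. Therefore $\frac{d}{dt}\eta_q^*\theta=\eta_q^*\Lie_u\theta=0$.
\end{proof}

We next show that $q\mapsto\eta_q(1)$ parametrizes the quantomorphisms near the identity. The argument is an easy case of the principle behind the implicit function theorem of An and Neeb~\cite{AN}. It spares us from identifying the range of $L$.

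\begin{theorem}\label{submanifold}
$\Diff^s_q$ is a $C^\infty$ submanifold of $\Diff^s$, with $T_\eta\Diff^s_q=\quant^s\circ\eta$.
\end{theorem}

\begin{proof}
By right translation it is enough to work near $\id$. We use the usual chart $(\Exp\,v)(x)=\exp_xv(x)$, for $v$ in a small ball $U\subset H^s(TM)$. Let $Q$ be the set of $v\in U$ with $\Exp\,v\in\Diff^s_q$. Since $\zeta_\tau$ is an isometry, conjugating $\Exp\,v$ by $\zeta_\tau$ gives $\Exp(\zeta_{\tau*}v)$. Hence every $v\in Q$ is invariant, and $S^\star Q\subset H^{s-1}_E$.

The smooth map
$$ G\colon U\to H^{s-1},\qquad G(v)=\big((\Exp\,v)^*\theta,\ (\Exp\,v)^*d\theta,\ S^\star v\big) $$
has derivative $A$ at $0$. By \eqref{coercive} and the mean value inequality, $G$ is injective if $U$ is small enough. The first two entries of $G$ are constant on $Q$, so $S^\star$ is injective on $Q$.

For small $q\in H^{s-1}_E$ put $\Phi(q)=\Exp^{-1}\eta_q(1)$. This map is smooth, it takes values in $Q$ by Proposition \ref{stays}, and $D\Phi(0)=K$ by \eqref{scaling}. Thus $S^\star\Phi$ maps into $H^{s-1}_E$ and its derivative at $0$ is the identity. Composing $\Phi$ with the local inverse of $S^\star\Phi$, we get a smooth map $\Psi\colon W\to Q$ on an open neighborhood $W$ of $0$ in $H^{s-1}_E$, with $S^\star\Psi(p)=p$. Having a bounded linear left inverse, $\Psi$ is an embedding. By injectivity of $S^\star$ on $Q$, its image is $\{v\in Q: S^\star v\in W\}$, which is a neighborhood of $0$ in $Q$. The tangent space at $0$ is $KH^{s-1}_E=\quant^s$.
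\end{proof}

Composition with a quantomorphism preserves $H^{s-1}_E$, so Lemmas \ref{elliptic} and \ref{smooth} now trivialize the tangent bundle.

\begin{corollary}\label{trivial}
The map $(\eta,q)\mapsto K_\eta q$ is a diffeomorphism from $\Diff^s_q\times H^{s-1}_E$ onto $T\Diff^s_q$. Its inverse sends $V\in T_\eta\Diff^s_q$ to $(\eta,S^\star_\eta V)$.
\end{corollary}

\section{Momentum and the geodesic equation}

We now identify \eqref{ode} with the geodesic equation. The metric on $\Diff^s_q$ is the restriction of the $L^2$ metric $\int_M\langle V,W\rangle\,d\mu$ on $\Diff^s$, whose covariant derivative $\frac{D}{dt}$ is that of $M$ applied pointwise. A \emph{geodesic} is therefore a $C^2$ curve in $\Diff^s_q$ for which $\frac{D}{dt}\dot\eta$ is orthogonal to $T_\eta\Diff^s_q$.

For any $C^1$ curve in $\Diff^s_q$ we can write $\dot\eta=(Sf)\circ\eta$ with $f(t)\in H^{s+1}_E$. Its \emph{momentum} is the second coordinate in Corollary \ref{trivial},
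$$ q(t)=S^\star_\eta\dot\eta=(\Delta_\theta f)\circ\eta\in H^{s-1}_E. $$
The next statement is Noether's theorem for the right action of the group.

\begin{proposition}\label{noether}
For a $C^1$ curve $\eta\colon J\to\Diff^s_q$ on an open interval $J$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\eta$ is a geodesic;
\item[(b)] $q$ is constant, so that $\eta$ solves \eqref{ode};
\item[(c)] $f$ satisfies, in the sense of distributions,
\begin{equation}\label{euler}
\partial_t\Delta_\theta f+\{f,\Delta_\theta f\}=0.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Either of (a) and (b) makes $\eta$ a $C^2$ curve, so we assume this in comparing them. Let $h\in C^\infty(M)$ and $X=Sh$. Changing variables and using $\eta_*X=S(h\circ\eta^{-1})$, we find
$$ \int_M h\,S^\star_\eta V\,d\mu=\int_M\langle D\eta(X),V\rangle\,d\mu\qquad\text{for }V\in T_\eta\Diff^s. $$
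Take $V=\dot\eta$ and differentiate in $t$. Since $\frac{D}{dt}D\eta(X)=\nabla_X\dot\eta$, we get
$$ \int_M h\dot q\,d\mu=\int_M h\,S^\star_\eta\big(\tfrac{D}{dt}\dot\eta\big)\,d\mu+\tfrac12\int_M X\big(|\dot\eta|^2\big)\,d\mu. $$
The last integral vanishes, because $\diver X=(n+1)Eh$ and $|\dot\eta|^2$ is invariant. Thus the field $a=(\frac{D}{dt}\dot\eta)\circ\eta^{-1}$ satisfies $S^\star a=\dot q\circ\eta^{-1}\in H^{s-1}_E$. If $\dot q=0$, then $a$ is orthogonal to $SH^{s+1}_E=\quant^s$, which is (a). Conversely, suppose $a\perp\quant^s$. By Lemma \ref{elliptic} there is $Sg\in\quant^s$ with $S^\star Sg=S^\star a$. Then $\lVert Sg\rVert_0^2=\llangle Sg,a\rrangle=0$, so $S^\star a=0$ and $\dot q=0$.

To compare (b) and (c), put $u=Sf$ and $m=\Delta_\theta f$. For $\phi\in C^1_c(J\times M)$,
$$ \iint m\,(\partial_t\phi+u\phi)\,d\mu\,dt=\iint q\,\partial_t(\phi\circ\eta)\,d\mu\,dt. $$
Since $\diver u=0$, the left side vanishes for all $\phi$ exactly when (c) holds. Since $\phi\mapsto\phi\circ\eta$ is a bijection of $C^1_c(J\times M)$, the right side vanishes for all $\phi$ exactly when $q$ is constant.
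\end{proof}

\section{Local and global existence}

The local theory is now immediate.

\begin{theorem}\label{local}
The geodesic equation on $\Diff^s_q$ is equivalent to \eqref{euler} together with $\dot\eta=(Sf)\circ\eta$. It is a $C^\infty$ ordinary differential equation on $T\Diff^s_q$. Hence each initial velocity determines a unique maximal geodesic, and the exponential map is defined and smooth on a neighborhood of the zero section.
\end{theorem}

\begin{proof}
By Proposition \ref{noether}, in the coordinates of Corollary \ref{trivial} the equation is $\dot\eta=K_\eta q$, $\dot q=0$. This is smooth by Lemma \ref{smooth}.
\end{proof}

Along a geodesic from the identity, the velocity satisfies $Au=(0,q\circ\eta^{-1})$, so $\lVert Au\rVert_{C^0}$ is constant. This controls the $C^1$ norm of $u$ up to a logarithm. The inequality below is the analogue for $A$ of the one proved in \cite{BKM} for the curl and divergence in Euclidean space. Its proof combines two familiar devices: freezing coefficients, and splitting into scales with a heat kernel (for the latter compare \cite{HOST}).

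\begin{lemma}\label{log}
For all $H^s$ vector fields $u$ and all $0<\varepsilon\le1$,
$$ \lVert u\rVert_{C^1}\le C\big(1+\log\tfrac1\varepsilon\big)\lVert Au\rVert_{C^0}+C\varepsilon^{1/2}\lVert u\rVert_s. $$
\end{lemma}

\begin{proof}
Take a finite partition of unity subordinate to coordinate charts. Let $\chi$ be one of its members, and view $v=\chi u$ as a compactly supported function on $\R^{2n+1}$. It suffices to bound $\partial_jv(x)$ for $x\in\operatorname{supp}\chi$. In the chart write $A=\sum a_i(y)\partial_i+b(y)$, and let $A_x=\sum a_i(x)\partial_i$. Then $A_xv=\chi Au+R$, where
$$ R=\sum\big(a_i(x)-a_i\big)\partial_iv-bv+\sum a_i(\partial_i\chi)u. $$
The first sum has coefficients vanishing at $x$, and the other terms do not differentiate $u$. Hence
\begin{equation}\label{remainder}
|R(y)-R(x)|\le C|y-x|\,\lVert u\rVert_{C^1}\qquad\text{for all }y.
\end{equation}

Let $\sigma(\xi)=\sum a_i(x)\xi_i$, and define matrix functions $\phi$ and $\psi$ by their Fourier transforms
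$$ \hat\phi(\xi)=e^{-\sigma(\xi)^T\sigma(\xi)},\qquad \hat\psi(\xi)=-2\xi_j\,\hat\phi(\xi)\,\sigma(\xi)^T. $$
By Lemma \ref{elliptic} we have $\sigma^T\sigma\ge c|\xi|^2$, so $\phi$ and $\psi$ are Schwartz functions, with bounds uniform in $x$. Moreover $\int\phi$ is the identity matrix and $\int\psi=0$. Put $\phi_r(y)=r^{-2n-1}\phi(y/r)$, define $\psi_r$ likewise, and let
$$ h(r)=(\phi_r*\partial_jv)(x). $$
Since $\widehat{A_xv}=i\sigma\hat v$, differentiating $\hat\phi(r\xi)=e^{-r^2\sigma^T\sigma}$ gives
$$ rh'(r)=(\psi_r*A_xv)(x). $$
As $\int\psi=0$, we may subtract the constant $R(x)$ from $A_xv$ here, and \eqref{remainder} yields
$$ |h'(r)|\le Cr^{-1}\lVert Au\rVert_{C^0}+C\lVert u\rVert_{C^1}. $$
Also $|h(r)-\partial_jv(x)|\le Cr^{1/2}\lVert u\rVert_s$ because $H^s\subset C^{1,1/2}$, and $|h(r)|\le C_r\lVert u\rVert_0$ by moving $\partial_j$ onto $\phi_r$. Integrate $h'$ from $\varepsilon\rho$ to $\rho$, where $0<\rho\le1$, and take the supremum over $x$, $j$ and $\chi$. We obtain
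$$ \lVert u\rVert_{C^1}\le C\varepsilon^{1/2}\lVert u\rVert_s+C\log\tfrac1\varepsilon\,\lVert Au\rVert_{C^0}+C\rho\lVert u\rVert_{C^1}+C_\rho\lVert u\rVert_0, $$
with $C$ independent of $\rho$. Fix $\rho$ with $C\rho\le\frac12$ to absorb the third term. The fourth is at most a constant times $\lVert Au\rVert_{C^0}$ by \eqref{coercive}.
\end{proof}

\begin{theorem}\label{global}
Every geodesic of $\Diff^s_q$ exists for all time, and the exponential map is defined and smooth on all of $T\Diff^s_q$. In particular, for every $f_0\in H^{s+1}_E$, equation \eqref{euler} has a solution $f\in C(\R,H^{s+1}_E)$ with $f(0)=f_0$.
\end{theorem}

\begin{proof}
By \eqref{translate} it is enough to consider $\eta=\eta_q$; the choice $q=\Delta_\theta f_0$ gives the last statement. Put $m=q\circ\eta^{-1}$ and $u=Km$, so that
$$ \lVert Au\rVert_{C^0}=\lVert m\rVert_{C^0}=\lVert q\rVert_{C^0}\qquad\text{and}\qquad\lVert u\rVert_s\le C\lVert m\rVert_{s-1}. $$
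Since $\eta$ preserves $\mu$,
$$ Y(t):=\sum_{|I|\le s-1}\lVert Z^Im\rVert_0^2=\sum_{|I|\le s-1}\lVert (Z^I)_\eta q\rVert_0^2. $$
The first expression is comparable to $\lVert m\rVert_{s-1}^2$, and the second is smooth in $t$ by Lemma \ref{smooth}, so no regularization is needed. From $\frac{d}{dt}\eta^*Z_i=\eta^*[u,Z_i]$ we get
$$ \frac{d}{dt}(Z^I)_\eta q=\sum_{j=1}^{|I|}\big(Z_{i_1}\cdots[u,Z_{i_j}]\cdots Z_{i_{|I|}}m\big)\circ\eta. $$
In coordinates, each expression in parentheses is a sum of smooth multiples of $\partial^\alpha w\,\partial^\beta m$, where $w$ is a component of $[u,Z_{i_j}]$ and $|\alpha|+|\beta|\le s-1$. By Moser's inequality its $L^2$ norm is at most $C(\lVert u\rVert_{C^1}\lVert m\rVert_{s-1}+\lVert u\rVert_s\lVert m\rVert_{C^0})$. Therefore
$$ |Y'|\le C\big(\lVert u\rVert_{C^1}+\lVert q\rVert_{C^0}\big)Y. $$
Lemma \ref{log} with $\varepsilon=1/(e+Y)$ gives $\lVert u\rVert_{C^1}\le C(1+\lVert q\rVert_{C^0})\log(e+Y)$, and hence
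$$ \Big|\frac{d}{dt}\log\log(e+Y)\Big|\le C\big(1+\lVert q\rVert_{C^0}\big). $$
Thus $\lVert m(t)\rVert_{s-1}$ is bounded on every bounded part of the interval of existence.

Finally, by \eqref{scaling} and \eqref{translate}, the curve $\eta_{m(t_0)}(t-t_0)\circ\eta(t_0)$ continues $\eta$ from any time $t_0$ to all $t$ with $|t-t_0|\,\lVert m(t_0)\rVert_{s-1}\le\delta$. So the interval of existence has no finite endpoint. The flow of a complete smooth vector field is smooth, which gives the claim about the exponential map.
\end{proof}

\begin{rem}
If $f_0$ is $C^\infty$, the theorem applies for every $s$, and by uniqueness the resulting geodesics agree. The geodesic is then $C^\infty$ for all time. If $\theta$ is regular, $H^{s+1}_E$ is the space of $H^{s+1}$ functions on the symplectic quotient $N=M/S^1$, and \eqref{euler} is the equation on $N$ treated in \cite[Theorem 4.6]{EP1}.
\end{rem}

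\begin{rem}
Let $\varphi$ be a smooth invariant function and $\beta\in\R$, and consider
$$ \partial_t\Delta_\theta f+\{f,\Delta_\theta f+\beta\varphi\}=0. $$
When $M$ is a Berger sphere and $\varphi$ is the height function on $S^2$, this is the quasigeostrophic equation of \cite[Remark 4.8]{EP1}. To solve it, replace \eqref{ode} by $\dot\eta=K_\eta(q-\beta\,\varphi\circ\eta)$, with $q=\Delta_\theta f_0+\beta\varphi$. This ODE is smooth, is linear in the pair $(q,\beta)$, and has the same symmetries. So Proposition \ref{stays} still holds, and the solution exists for $|t|(\lVert q\rVert_{s-1}+|\beta|)\le\delta$ for some $\delta>0$. The transported function is now $m=q\circ\eta^{-1}=\Delta_\theta f+\beta\varphi$, and $Au=(0,m-\beta\varphi)$ remains bounded in $C^0$. The proof of Theorem \ref{global} gives $|Y'|\le C(e+Y)\log(e+Y)$, with $C$ depending on $\lVert q\rVert_{C^0}$ and $\beta\varphi$, so these solutions are global as well.
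\end{rem}

\begin{thebibliography}{99}

\bibitem{AN} J. An and K.-H. Neeb, An implicit function theorem for Banach spaces and some applications, \emph{Math. Z.} \textbf{262} (2009); arXiv:math/0703710.

\bibitem{BKM} J. T. Beale, T. Kato, and A. Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} \textbf{94} (1984), 61--66.

\bibitem{ebinfirst} D. G. Ebin, A concise presentation of the Euler equations of hydrodynamics, \emph{Comm. Partial Differential Equations} \textbf{9} (1984), 539--559.

\bibitem{ebinsymp} D. G. Ebin, Geodesics on the symplectomorphism group, \emph{Geom. Funct. Anal.} \textbf{22} (2012), 202--212.

\bibitem{EM} D. G. Ebin and J. Marsden, Groups of diffeomorphisms and the motion of an incompressible fluid, \emph{Ann. of Math.} \textbf{92} (1970), 102--163.

\bibitem{EP1} D. G. Ebin and S. C. Preston, Riemannian geometry of the quantomorphism group, arXiv:1302.5075 (2013).

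\bibitem{EP2} D. G. Ebin and S. C. Preston, Riemannian geometry of the contactomorphism group, \emph{Arnold Math. J.} \textbf{1} (2015), 5--36.

\bibitem{HOST} Y. C. Huang, T. Ozawa, C. Sun, and T. Takeuchi, An optimal time-singularity of the estimate for the heat semigroup related to the critical Sobolev embedding, arXiv:2602.21665 (2026).

\bibitem{inci} H. Inci, The group of symplectomorphisms of $\R^{2n}$ and the Euler equations, arXiv:2304.07784 (2023).

\bibitem{IKT} H. Inci, T. Kappeler, and P. Topalov, On the regularity of the composition of diffeomorphisms, \emph{Mem. Amer. Math. Soc.} \textbf{226} (2013).

\bibitem{kato} T. Kato, On classical solutions of the two-dimensional non-stationary Euler equation, \emph{Arch. Rational Mech. Anal.} \textbf{25} (1967), 188--200.

\bibitem{lang} S. Lang, \emph{Fundamentals of Differential Geometry}, Springer, 1999.

\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry}, Princeton University Press, 1989.

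\bibitem{MS} K. Modin and A. Suri, Geodesic interpretation of the global quasi-geostrophic equations, arXiv:2504.10226 (2025).

\bibitem{omori} H. Omori, \emph{Infinite Dimensional Lie Transformation Groups}, Lecture Notes in Math. 427, Springer, 1974.

\bibitem{RS} T. Ratiu and R. Schmid, The differentiable structure of three remarkable diffeomorphism groups, \emph{Math. Z.} \textbf{177} (1981), 81--100.

\bibitem{taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, Springer, 1996.

\end{thebibliography}

\end{document}
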